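\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\pfr}{p_{\mathrm{fr}}}
\newcommand{\pir}{p_{\mathrm{ir}}}

\title{A short proof of the pointwise decay of cumulants in chaotic states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the pointwise bounds of Rossi, Simonella and Vuoksenmaa on the cumulants of maximally chaotic states, for stable finite-range potentials and for Riesz potentials, in all the scaling regimes they consider. Their graph reduction algorithm is replaced by an induction on the number of edges of a tree, based on one three-point inequality. The constants do not depend on the spatial domain, which may be unbounded.
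\end{abstract}

\maketitle

\section{Introduction}

Kinetic equations describe large particle systems whose constituents are nearly independent. The error in this approximation is measured by the cumulants, or truncated correlation functions. It is therefore useful to know how the cumulant of order $j$ decays as the particles move apart, and how it grows with $j$.

For Gibbs states at small activity, this question is the subject of the classical work on strong cluster properties \cite{DIS,DS,MP}; see also \cite{DRS}. For the maximally chaotic states used as initial data in kinetic theory, it was studied in the Boltzmann--Grad scaling in \cite{SW}. Rossi, Simonella and Vuoksenmaa \cite[Theorem 2.6]{RSV} recently treated a two-parameter family of scalings. For Riesz potentials they bound the $j$-th rescaled cumulant by $C^jj^{j-2}$ times a product of Mayer functions along a spanning tree of the $j$ particles, with no loss in the decay exponent.

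The purpose of this paper is to give a simpler proof of their theorem; see Theorem~\ref{thm:main}. The cluster expansion bounds a cumulant by a sum over trees with $j$ fixed vertices and $n$ free vertices, the latter being integrated. For long-range potentials the difficulty is to eliminate the free vertices while keeping the full decay and losing only a factor exponential in $j+n$. In \cite[Section 4]{RSV} this is done by splitting the tree into components, reducing each component, partitioning the domain of integration according to nearest neighbours, and running a rewiring algorithm on weighted trees.

Our argument uses only the fact that the modulus $g$ of the Mayer function satisfies
\begin{equation}\label{eq:intro}
g(x,y)\,g(y,z)\le 2^s\,g(x,z)\,\bigl(g(x,y)+g(y,z)\bigr).
\end{equation}
At the end of a longest path of the tree, one edge can always be removed, either directly or by one application of \eqref{eq:intro}. A factor $g$ between two fixed vertices is absorbed into the final bound as soon as it appears. Each step thus costs the same constant, and there is no need to keep track of weights, orderings or subdomains.

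Integrating leaves and chains, and moving an edge by the triangle inequality, are operations already present in \cite{RSV}. What is new here is their organization into a single induction. Inequality \eqref{eq:intro} is the 3G inequality of potential theory, which is used to estimate iterates of quasi-metric kernels; see \cite{KV,FNV}. Extremal products over spanning trees appear under the name of \emph{spread} in \cite{BKPS}, and tree diagrams of fixed order with power-law kernels are contracted inductively in \cite{CCHS}. The remaining ingredients are classical: the Mayer expansion \cite{Ruelle}, and the tree-graph inequality of Penrose \cite{Penrose} in the form given by Procacci and Yuhjtman \cite{PY}. We recall their proofs.

Section~\ref{sec2} contains the definitions and the theorem. In Section~\ref{sec3} we prove the theorem, assuming the estimate on tree integrals stated in Proposition~\ref{prop:tree}. That estimate is proved in Section~\ref{sec4}.

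\section{Set-up and main result}\label{sec2}

We work in the setting of \cite{RSV}. Particles have coordinates $z=(x,v)\in\Lambda\times\R^d$, with $\Lambda\subset\R^d$. We write $[j]=\{1,\dots,j\}$, $\vc z_j=(z_1,\dots,z_j)$ and $\vc z_P=(z_a)_{a\in P}$. The pair potential $\varphi\colon\R^d\to\R\cup\{+\infty\}$ is measurable, even and stable: for some $B\ge0$,
\begin{equation}\label{eq:stab}
\sum_{1\le a<b\le n}\varphi(x_a-x_b)\ge -Bn\qquad\text{for all }n\text{ and all }x_1,\dots,x_n\in\R^d.
\end{equation}
We say that $\varphi$ has \emph{finite range} if it vanishes for $|x|>1$. We say that it is of \emph{Riesz type} if $\varphi(x)=|x|^{-s}$ with $s>0$, and in that case we take $B=0$.

Fix $\beta>0$, $\alpha\ge0$ and $\delta>-d$. For $\varepsilon\in(0,1]$, the activity, the rescaled interaction and the Mayer function are
\[
\mu=\varepsilon^{-d-\delta},\qquad
\phi(x,y)=\beta\varepsilon^\alpha\varphi\Bigl(\frac{x-y}{\varepsilon}\Bigr),\qquad
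\eta(x,y)=\rme^{-\phi(x,y)}-1 .
\]
Their dependence on $\varepsilon$ is left implicit.

\begin{definition}[Maximally chaotic states, cumulants]
Let $f$ be a continuous probability density on $\Lambda\times\R^d$ whose spatial marginal $\rho(x)=\int f(x,v)\,\rmd v$ satisfies $\bar\rho\coloneqq\|\rho\|_{L^\infty(\Lambda)}<\infty$. The \emph{maximally chaotic state} has the grand canonical densities
\[
W_n(\vc z_n)=\frac{\mu^n}{\mathcal Z}\,f^{\otimes n}(\vc z_n)\,\psi(\vc x_n),\qquad
\psi(\vc x_n)=\prod_{1\le a<b\le n}\rme^{-\phi(x_a,x_b)},
\]
where $\mathcal Z$ is such that $\sum_{n\ge0}\frac1{n!}\int W_n=1$. Its \emph{correlation functions} $\rho_j$ and its \emph{cumulants} $\rho^c_j$ are determined, for $j\ge1$, by
\begin{equation}\label{eq:cum}
\rho_j(\vc z_j)=\sum_{n\ge0}\frac1{n!}\int W_{j+n}(\vc z_{j+n})\,\rmd z_{j+1}\cdots\rmd z_{j+n}
=\sum_{\pi\vdash[j]}\ \prod_{P\in\pi}\rho^c_{|P|}(\vc z_P).
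\end{equation}
The last sum runs over the partitions of $[j]$.
\end{definition}

Let $\mathcal T_k$ be the set of trees on $[k]$, and let $E(T)$ be the edge set of $T$. The decay will be expressed through the tree length
\[
\mathcal L(\vc x_j)=\inf_{n\ge0}\ \inf_{x_{j+1},\dots,x_{j+n}\in\Lambda}\ \min_{T\in\mathcal T_{j+n}}\sum_{\{a,b\}\in E(T)}|x_a-x_b|
\]
in the finite-range case, and through products of Mayer functions in the Riesz case.

\begin{theorem}[Pointwise estimates]\label{thm:main}
The following bounds hold for all $j\ge2$ and all $\vc z_j\in(\Lambda\times\R^d)^j$.
\begin{enumerate}
\item Let $\varphi$ have finite range, and suppose that for some $\gamma\ge d$
\begin{equation}\label{eq:gamma}
\int_{\R^d}|\eta(x,0)|\,\rmd x\le C_{\beta,\varphi}\,\varepsilon^\gamma .
\end{equation}
Put $\pfr=\gamma-d-\delta$, $C=\rme^{1+\beta B}$ and $\bar\rho_0=(\rme^{2+\beta B}C_{\beta,\varphi})^{-1}$. Assume that either
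\begin{itemize}
\item $\pfr>0$ and $\varepsilon<\varepsilon_0\coloneqq\min\{1,(\bar\rho_0/\bar\rho)^{1/\pfr}\}$, and set $\theta=(\varepsilon/\varepsilon_0)^{\pfr}$; or
\item $\pfr=0$ and $\bar\rho<\bar\rho_0$, and set $\theta=\bar\rho/\bar\rho_0$.
\end{itemize}
Then
\begin{equation}\label{eq:fr}
\frac{|\rho^c_j(\vc z_j)|}{\mu^j}\le\frac{(Cf)^{\otimes j}(\vc z_j)}{1-\theta}\;j^{j-2}\;
\theta^{\left[\mathcal L(\vc x_j)/\varepsilon-(j-1)\right]_+}.
\end{equation}

\item Let $\varphi$ be of Riesz type. Put $C=2^{s+1}\rme$ and
\[
\pir=\begin{cases}\alpha+s-d-\delta,& 0<s\le d,\\[1mm] \frac ds\,\alpha-\delta,& s>d.\end{cases}
\]
There are $\varepsilon_0(d,s,\alpha,\beta,\delta,\bar\rho)>0$ and $\bar\rho_0(d,s,\beta)>0$ such that, if either
\begin{itemize}
\item $\pir>0$ and $\varepsilon<\varepsilon_0$, or
\item $\pir=0$, $s\ne d$ and $\bar\rho<\bar\rho_0$,
\end{itemize}
then
\begin{equation}\label{eq:ir}
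\frac{|\rho^c_j(\vc z_j)|}{\mu^j}\le(Cf)^{\otimes j}(\vc z_j)\;j^{j-2}\,
\max_{T\in\mathcal T_j}\prod_{\{a,b\}\in E(T)}|\eta(x_a,x_b)| .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem 2.6]{RSV}.
\begin{enumerate}
\item[(i)] Part (1) is their first statement, with explicit constants. The restriction $\varepsilon\le1$, tacit in \cite{RSV}, serves only to ensure $\varepsilon^\alpha B\le B$. It plays no role in Part (2).
\item[(ii)] In Part (2), \cite{RSV} assume that $\Lambda$ is bounded. Their right-hand side carries an extra factor $(1-\bar\rho/\bar\rho_0)^{-1}$ if $\pir=0$, and $(1-\kappa^{\pir})^{-1}$ if $\pir>0$.\footnote{In \cite{RSV} the exponent $\pir$ is typeset outside the fraction. We read it as acting on $\kappa$, as their proof indicates.} Here $\kappa=\varepsilon/\varepsilon_0$ for $s\ne d$, and $\kappa^{\pir}=\varepsilon^{\pir}\log\varepsilon/(\varepsilon_0^{\pir}\log\varepsilon_0)$ for $s=d$. We may decrease $\varepsilon_0$ so that $\varepsilon_0\le\rme^{-1/\pir}$. Then $0<\kappa<1$ for all $\varepsilon<\varepsilon_0$, because $t^{\pir}\log(1/t)$ increases on $(0,\rme^{-1/\pir}]$. The extra factors are therefore at least $1$, and \eqref{eq:ir} implies their bounds.
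\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec3}

Step 1 reduces the theorem to bounds on individual tree integrals. Steps 2 and 3 supply these bounds for the two classes of potentials. Set
\[
\nu(\rmd x)=\mu\rho(x)\,\rmd x,\qquad
g(x,y)=1-\rme^{-|\phi(x,y)|},\qquad
w=\sup_{x\in\Lambda}\int_\Lambda g(x,y)\,\nu(\rmd y).
\]
Then $0\le g\le\min\{1,|\eta|\}$, and $g=|\eta|$ for Riesz potentials.

Consider a tree $T$ whose vertices are divided into a nonempty set $J$ of \emph{fixed} vertices and a set $N$ of \emph{free} vertices. Its integral is
\begin{equation}\label{eq:IT}
I_T(\vc x_J)=\int_{\Lambda^N}\ \prod_{\{a,b\}\in E(T)}g(x_a,x_b)\ \prod_{i\in N}\nu(\rmd x_i).
\end{equation}
For $T\in\mathcal T_{j+n}$ we take $J=[j]$. We always have
\begin{equation}\label{eq:crude}
I_T(\vc x_J)\le w^{|N|}.
\end{equation}
To see this, root $T$ at a fixed vertex, and bound by $1$ the edge joining each other fixed vertex to its parent. Then integrate the free vertices in order of decreasing distance from the root. When its turn comes, each of them occurs in exactly one factor, and contributes at most $w$.

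\subsection*{Step 1: Cluster expansion}
The Ursell function is
\[
u(\vc x_k)=\sum_{G}\prod_{\{a,b\}\in E(G)}\eta(x_a,x_b),
\]
where $G$ runs over the connected graphs on $[k]$. The next lemma and its proof are taken from \cite[Proposition 1]{PY}.

\begin{lemma}[Tree-graph inequality]\label{lem:PY}
For all $k\ge1$ and $\vc x_k\in\Lambda^k$,
\[
|u(\vc x_k)|\le\rme^{\beta Bk}\sum_{T\in\mathcal T_k}\ \prod_{\{a,b\}\in E(T)}g(x_a,x_b).
\]
\end{lemma}

\begin{proof}
Order the edges $\ell=\{a,b\}$ of the complete graph so that $\phi_\ell=\phi(x_a,x_b)$ is nondecreasing. Given $T\in\mathcal T_k$, let $T^-$ be the set of its edges with $\phi_\ell<0$. Let $T^*$ be the set of edges outside $T$ that come after every edge of the path in $T$ joining their endpoints. The connected graphs with minimal spanning tree $T$ are those obtained by adding to $T$ a subset of $T^*$. Summing over these subsets gives
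\[
|u(\vc x_k)|=\Bigl|\sum_{T}\prod_{\ell\in E(T)}\eta_\ell\prod_{\ell\in T^*}\rme^{-\phi_\ell}\Bigr|
\le\sum_T\prod_{\ell\in E(T)}g_\ell\ \exp\Bigl\{-\sum_{\ell\in T^-\cup T^*}\phi_\ell\Bigr\}.
\]
Let $V_1,\dots,V_m$ be the components of the forest $([k],T^-)$. An edge of $T^*$ between two components comes after an edge of $E(T)\setminus T^-$, so it has $\phi_\ell\ge0$. An edge inside a component and not in $T^-\cup T^*$ comes before an edge of $T^-$, so it has $\phi_\ell<0$. Hence, by \eqref{eq:stab},
\[
\sum_{\ell\in T^-\cup T^*}\phi_\ell\ge\sum_{i=1}^m\sum_{\ell\subset V_i}\phi_\ell\ge-\beta Bk.\qedhere
\]
\end{proof}

By Cayley's formula and the inequalities $(j+n)^n/n!\le\rme^{j+n}$ and $(1+n/j)^{j-2}\le\rme^n$,
\[
\frac{|\mathcal T_{j+n}|}{n!}=\frac{(j+n)^{j+n-2}}{n!}\le j^{j-2}\,\rme^{j+2n}\qquad(j\ge1,\ n\ge0).
\]
With $A=\rme^{2+\beta B}$, Lemma~\ref{lem:PY} therefore gives
\begin{equation}\label{eq:abs}
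\sum_{n\ge0}\frac1{n!}\int|u(\vc x_j,\vc y_n)|\,\nu^{\otimes n}(\rmd\vc y_n)
\le\rme^{(1+\beta B)j}\,j^{j-2}\sum_{n\ge0}A^n\max_{T\in\mathcal T_{j+n}}I_T(\vc x_j).
\end{equation}
Suppose that $Aw<1$. By \eqref{eq:crude}, the series
\[
U(\vc x_j)=\sum_{n\ge0}\frac1{n!}\int u(\vc x_j,\vc y_n)\,\nu^{\otimes n}(\rmd\vc y_n)
\]
then converges absolutely for every $j\ge1$. So does $\mathcal Z=\sum_n\frac1{n!}\int\psi\,\rmd\nu^{\otimes n}$, by \eqref{eq:stab} and because $\nu$ is finite.

Expand $\psi(\vc x_{j+n})=\prod(1+\eta)$ as a sum over all graphs on $[j+n]$, and single out the components that meet $[j]$. This yields
\[
\psi(\vc x_{j+n})=\sum_{\pi\vdash[j]}\ \sum_{N_0,\,(N_P)_{P\in\pi}}\psi(\vc x_{N_0})\prod_{P\in\pi}u(\vc x_{P\cup N_P}),
\]
where the disjoint, possibly empty sets $N_0,N_P$ have union $\{j+1,\dots,j+n\}$. There are $n!/(n_0!\prod_Pn_P!)$ choices of these sets with prescribed sizes $n_0,n_P$. If we integrate against $\nu^{\otimes n}/n!$ and sum over $n$, the right-hand side therefore factorizes into $\mathcal Z\sum_\pi\prod_PU(\vc x_P)$. Thus
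\[
\rho_j(\vc z_j)=\mu^jf^{\otimes j}(\vc z_j)\sum_{\pi\vdash[j]}\prod_{P\in\pi}U(\vc x_P),
\]
and \eqref{eq:cum} identifies $\rho_j^c=\mu^jf^{\otimes j}U$. By \eqref{eq:abs}, we have shown that whenever $Aw<1$,
\begin{equation}\label{eq:master}
\frac{|\rho^c_j(\vc z_j)|}{\mu^j}\le(\rme^{1+\beta B}f)^{\otimes j}(\vc z_j)\;j^{j-2}\sum_{n\ge0}A^n\max_{T\in\mathcal T_{j+n}}I_T(\vc x_j).
\end{equation}

\subsection*{Step 2: Finite-range case}
By \eqref{eq:gamma}, in both cases of Part (1) we have
\[
Aw\le AC_{\beta,\varphi}\,\bar\rho\,\mu\,\varepsilon^\gamma=(\bar\rho/\bar\rho_0)\,\varepsilon^{\pfr}\le\theta<1.
\]
The integrand of $I_T$ vanishes unless all $j+n-1$ edges of $T$ have length at most $\varepsilon$, which forces $\mathcal L(\vc x_j)\le(j+n-1)\varepsilon$. So only the terms with $n\ge m\coloneqq[\mathcal L(\vc x_j)/\varepsilon-(j-1)]_+$ contribute to \eqref{eq:master}. By \eqref{eq:crude}, their sum is at most $\sum_{n\ge m}\theta^n\le\theta^m/(1-\theta)$. This proves \eqref{eq:fr}.

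\subsection*{Step 3: Infinite-range case}
For a nonempty finite set $J$, let
\[
M(\vc x_J)=\max_{T}\prod_{\{a,b\}\in E(T)}g(x_a,x_b),
\]
where $T$ runs over the trees with vertex set $J$. In particular $M=1$ if $|J|=1$. The following estimate takes the place of \cite[Proposition 3.3]{RSV}.

\begin{proposition}[Tree integrals]\label{prop:tree}
Let $g$ be any bounded, nonnegative, symmetric, measurable kernel on $\Lambda$ such that, for some $K\ge1$,
\begin{equation}\label{eq:quasi}
\min\{g(x,y),g(y,z)\}\le K\,g(x,z)\qquad\text{for all }x,y,z\in\Lambda.
\end{equation}
Define $w$, $I_T$ and $M$ from $g$ as above. Then every tree $T$ with fixed vertices $J\neq\emptyset$ and free vertices $N$ satisfies
\[
I_T(\vc x_J)\le(2K)^{|E(T)|}\,w^{|N|}\,M(\vc x_J).
\]
\end{proposition}

For a Riesz potential, $g(x,y)=h(|x-y|)$ with
\[
h(r)=1-\exp(-\lambda r^{-s}),\qquad h(0)=1,\qquad\lambda=\beta\varepsilon^{\alpha+s}.
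\]
The function $h$ is nonincreasing, and $h(r/2)\le2^sh(r)$ by concavity of $t\mapsto1-\rme^{-t}$. One of $|x-y|$ and $|y-z|$ is at least $|x-z|/2$, so \eqref{eq:quasi} holds with $K=2^s$. Suppose that
\begin{equation}\label{eq:small}
4KAw\le1,\qquad\text{that is,}\qquad w\le2^{-s-2}\rme^{-2}.
\end{equation}
Then \eqref{eq:master} applies, and by Proposition~\ref{prop:tree} the series in it is at most
\[
(2K)^{j-1}M(\vc x_j)\sum_{n\ge0}(2KAw)^n\le(2K)^jM(\vc x_j).
\]
Since $g=|\eta|$ and $B=0$, this is \eqref{eq:ir}.

It remains to check \eqref{eq:small}. Let $\omega_d$ be the volume of the unit ball, and put $\tau=\lambda(\omega_d\bar\rho)^{s/d}$. As $h(r)\le\lambda r^{-s}$, the set $\{y:g(x,y)>t\}$ lies in a ball of radius $(\lambda/t)^{1/s}$. Its mass under the probability density $\rho$ is thus at most $\min\{1,(\tau/t)^{d/s}\}$. Integrating over $t\in(0,1)$, we get
\[
w\le\mu\int_0^1\min\{1,(\tau/t)^{d/s}\}\,\rmd t\le
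\begin{cases}
\frac{d}{d-s}\,\beta\,(\omega_d\bar\rho)^{s/d}\,\varepsilon^{\pir},&s<d,\\[2mm]
\beta\,\omega_d\,\bar\rho\,\varepsilon^{\pir}\bigl(1+[\log(1/\tau)]_+\bigr),&s=d,\\[2mm]
\frac{s}{s-d}\,\beta^{d/s}\,\omega_d\,\bar\rho\,\varepsilon^{\pir},&s>d.
\end{cases}
\]
If $\pir>0$, the right-hand side depends only on $\varepsilon,d,s,\alpha,\beta,\delta,\bar\rho$ and tends to $0$ as $\varepsilon\to0$. If $\pir=0$ and $s\ne d$, it depends only on $d,s,\beta,\bar\rho$ and tends to $0$ as $\bar\rho\to0$. So \eqref{eq:small} holds for $\varepsilon<\varepsilon_0$, respectively for $\bar\rho<\bar\rho_0$, with thresholds depending on the stated parameters. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Proposition \ref{prop:tree}: Removing one edge at a time}\label{sec4}

Write $g_{ab}=g(x_a,x_b)$. We use two facts. First, a product of two nonnegative numbers is at most their minimum times their sum, so \eqref{eq:quasi} gives
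\begin{equation}\label{eq:3G}
g_{ai}\,g_{ib}\le K\,g_{ab}\,(g_{ai}+g_{ib}).
\end{equation}
Second, attaching $a$ to $b$ turns a tree on $J\setminus\{a\}$ into a tree on $J$. Hence
\begin{equation}\label{eq:attach}
g_{ab}\,M(\vc x_{J\setminus\{a\}})\le M(\vc x_J)\qquad\text{for distinct }a,b\in J.
\end{equation}

We argue by induction on $|E(T)|$. If $T$ has no edges, it consists of one fixed vertex, and both sides of the claimed inequality equal $1$. Suppose now that $T$ has at least one edge. For a leaf $a$, let $T-a$ denote the tree with $a$ deleted.

\medskip
\emph{Case 1: $T$ has a free leaf $a$.} Integrating over $x_a$ gives $I_T\le w\,I_{T-a}$, and the induction hypothesis yields the claim.

\medskip
Otherwise all leaves are fixed. Choose a longest path in $T$, and let $a,i$ be its first two vertices. Then $a$ is a leaf, hence fixed.

\medskip
\emph{Case 2: $i$ is fixed.} Then $I_T=g_{ai}\,I_{T-a}$, and the claim follows from the induction hypothesis and \eqref{eq:attach}.

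\medskip
If $i$ is free, it is not a leaf, so the path has a third vertex $c$. Two cases remain.

\medskip
\emph{Case 3: $i$ is free, and its only neighbours are $a$ and $c$.} By \eqref{eq:3G},
\[
\int g_{ai}\,g_{ic}\,\nu(\rmd x_i)\le2Kw\,g_{ac}.
\]
So $I_T\le2Kw\,I_{T'}$, where $T'$ is obtained by replacing the path $a,i,c$ with the edge $\{a,c\}$. The tree $T'$ has one edge and one free vertex fewer than $T$, and the induction hypothesis yields the claim.

\medskip
\emph{Case 4: $i$ is free, and has a neighbour $b\notin\{a,c\}$.} The vertex $b$ is a leaf, since otherwise there would be a longer path $b',b,i,c,\dots$. Hence $b$ is fixed, and $g_{ab}$ does not depend on the integration variables. Applying \eqref{eq:3G} inside the integral, we obtain
\[
I_T\le K\,g_{ab}\,\bigl(I_{T-b}+I_{T-a}\bigr).
\]
By the induction hypothesis and \eqref{eq:attach}, each of $g_{ab}I_{T-b}$ and $g_{ab}I_{T-a}$ is at most $(2K)^{|E(T)|-1}w^{|N|}M(\vc x_J)$. The claim follows, and the induction is complete.\qed

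\begin{remark}
The sign of the potential plays no role in this section. Let $\varphi$ be any stable potential such that $1-\rme^{-|\phi(x,y)|}\le h(|x-y|)$, where $h$ is bounded and nonincreasing and $h(r/2)\le Kh(r)$ for some $K\ge1$. Apply Proposition~\ref{prop:tree} to the kernel $h(|x-y|)$ and insert the result in \eqref{eq:master}. This gives \eqref{eq:ir} with $h(|x_a-x_b|)$ in place of $|\eta(x_a,x_b)|$ and with $C=2K\rme^{1+\beta B}$, provided that
\[
4K\rme^{2+\beta B}\sup_{x\in\Lambda}\int_\Lambda h(|x-y|)\,\nu(\rmd y)\le1.
\]
Stable potentials with attractive power-law tails are therefore covered, as anticipated in \cite[Remark 2.7(v)]{RSV}.
\end{remark}

\end{document}
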